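\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\cB{{\mathcal B}}
\def\bm#1{{\boldsymbol{#1}}}
\allowdisplaybreaks

\begin{document}

\title{Correlation Functions for a Periodic Box-Ball System\\ at Arbitrary Distances and Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the correlation functions of a periodic box-ball system with fixed conserved quantities.
The two point function at any distance $d$ is given by an explicit sum over a finite set of partitions depending only on $d$,
and its generating function is obtained in the limit of infinite length.
For the $N$-point functions at arbitrary sites and times, we prove a recursion formula and solve it in terms of binomial coefficients.
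\end{abstract}

\section{Introduction}

The box-ball system~\cite{TS} is a cellular automaton whose states decompose into solitons,
and it arises as the crystal limit of a solvable vertex model~\cite{FOY}.
The phase space of its periodic version (PBBS)~\cite{YT} splits into level sets $\Omega_Y$ of the conserved quantities, labelled by Young diagrams $Y$.
The correlation functions considered here are averages over one level set.

Their study was begun by Mada and Tokihiro.
In~\cite{MT10} they computed the two point function $C_Y(d)$ for $d=1,2$ and wrote the $N$-point functions with ultradiscrete theta functions.
The latter expression is a sum of at least $|\Omega_Y|$ terms, a number which can grow exponentially with the length of the system.
In~\cite{MT11} they simplified $C_Y(2)$, treated $C_Y(3)$ by a case analysis, and found a recursion in $Y$ for $N$ consecutive sites.
They left open the problem of a recursion for general $N$-point functions.
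Later work on random box-ball systems includes invariant measures~\cite{FNRW,FG}, stationary currents~\cite{Suda},
current correlations and Drude weights~\cite{KMP}, and scaling limits~\cite{CS,OSS}.
To our knowledge, it contains no evaluation of $C_Y(d)$ for $d\ge4$.

In this article we treat all $N$, all sites and all times, for every $Y$ and every length.
Theorem~\ref{thm:N} expresses each $N$-point function through an auxiliary function which obeys a recursion in $Y$, and solves that recursion.
For fixed $N$ the recursion takes polynomially many operations.
Theorems~\ref{thm:time} and~\ref{thm:d} give simpler formulae for two points.
The case $d=3$ of Theorem~\ref{thm:d} also corrects the formula of~\cite{MT11}.
Theorem~\ref{thm:limit} gives the generating function of $C_Y(d)$ in the limit of infinite length.

We start from the linearization of the dynamics by $10$-elimination~\cite{YYT,MIT,KNTW}; see also~\cite{KTT,FNRW}.
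Proposition~\ref{prop:key} recasts it as a second order difference equation.
The function $J$ appearing there is, up to normalization, the counting function $\xi_1$ of~\cite{Suda}, and is akin to the effective distances of~\cite{CS}.
We read the state off from the parity of $J$, and we average along time orbits by the return time argument of Kac~\cite{Kac}.
Together these two steps remove the case analysis.

We now fix the definitions.
A state of length $L\ge1$ is an $L$-periodic map $f:\Z\to\{0,1\}$ with $M<L/2$ ones per period.
The $10$-elimination deletes all adjacent pairs $10$ at once, and repeating it eventually leaves only zeros.
The sites which are never deleted are called \emph{records}; there are $L-2M$ of them per period.
The time evolution $T$ exchanges $0$ and $1$ at every site which is not a record.

Let $Q_i$ be the number of pairs per period deleted in the $i$th round, and let $Y$ be the Young diagram with columns $Q_1\ge Q_2\ge\cdots$.
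The set $\Omega_Y$ of states with diagram $Y$ is permuted by $T$ and by translations~\cite{YYT,KTT}.
We write $P$ for the number of columns of $Y$ and put
\[
k_i:=Q_i-Q_{i+1},\qquad L_0:=L,\qquad L_i:=L_{i-1}-2Q_i\qquad(i\ge1).
\]
Thus $k_i$ is the number of rows of length $i$, and
\begin{equation}\label{eq:L}
L_{i-1}-2L_i+L_{i+1}=2k_i,\qquad L_i=L-2M\quad(i\ge P).
\end{equation}
Removing the first column of $Y$ gives a diagram $Y_1$, which is always taken with the length $L_1$.

The inverse of the elimination is the $10$-insertion.
Let $g\in\Omega_{Y_1}$, and let $(b_j)_{j\in\Z}$ be an $L_1$-periodic sequence of nonnegative integers with sum $k_1$ over a period.
Between $g(j)$ and $g(j+1)$ insert the word $(10)^{b_j+1}$ if $(g(j),g(j+1))=(1,0)$, and $(10)^{b_j}$ otherwise.
The adjacent pairs $10$ of the result are exactly the inserted ones.
Hence the result lies in $\Omega_Y$, and its records are the letters which were records of $g$.
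Conversely, in any state the letters between two consecutive survivors of the elimination form a power of $10$, which is nonempty if the survivors read $1,0$.
Let $\Omega_Y^0$ be the set of states in $\Omega_Y$ with a record at site $0$.
Placing $g(0)$ at site $0$, we obtain a bijection
\begin{equation}\label{eq:ins}
\Omega_{Y_1}^0\times\{(b_j)\}\longrightarrow\Omega_Y^0 .
\end{equation}

\section{$N$-point correlation functions of PBBS}

We write $f^t:=T^tf$. For $\bm n,\bm t\in\Z^N$ the $N$-point function is
\[
G_Y(\bm n,\bm t):=\frac1{|\Omega_Y|}\sum_{f\in\Omega_Y}f^{t_1}(n_1)\cdots f^{t_N}(n_N).
\]
By the invariance of $\Omega_Y$ we may assume $n_1=t_1=0$.
The functions of~\cite{MT10,MT11} are those with $\bm t=\bm 0$.

Let $\cB_i$ be the set of nondecreasing maps $B_i:\Z\to\Z$ with $B_i(0)=0$ and $B_i(j+L_i)=B_i(j)+k_i$.
For $i>P$ it contains only the zero map.
Iterating~\eqref{eq:ins} with $b_j=B_i(j+1)-B_i(j)$ gives a bijection
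\[
\cB_Y:=\cB_1\times\cdots\times\cB_P\longrightarrow\Omega_Y^0,\qquad B\mapsto f_B .
\]
We denote by $\E$ the uniform average over $\cB_Y$, under which the $B_i$ are independent.

For $B\in\cB_Y$ and $n,j\in\Z$, consider the difference equation
\begin{equation}\label{eq:rec}
d_0=n,\qquad d_1=j,\qquad d_{i+1}=2d_i-d_{i-1}+2B_i(d_i)\quad(i\ge1).
\end{equation}
The increment $d_{i+1}-d_i$ is constant for $i\ge P$, with value
\[
U(n,j):=j-n+2\sum_{i=1}^PB_i(d_i).
\]

\begin{lemma}\label{lem:mono}
We have $U(0,0)=0$, and $U(n,j)$ is strictly increasing in $j$.
\end{lemma}

\begin{proof}
The first claim follows from $B_i(0)=0$.
Let $e_i$ be the difference of the solutions starting from $(n,j+1)$ and $(n,j)$, so that $e_0=0$ and $e_1=1$.
Since $B_i$ is nondecreasing, $e_i\ge0$ implies $e_{i+1}-e_i\ge e_i-e_{i-1}$.
By induction every increment of $e$ is at least $1$.
\end{proof}

We can therefore define
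\[
J(n,t):=\max\{j\in\Z\mid U(n,j)+t\le0\}.
\]
All our results rest on the next proposition.

\begin{proposition}\label{prop:key}
For every $B\in\cB_Y$ and $n,t\in\Z$:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $f_B^t(n)\equiv J(n,t)+n+t\pmod2$;
\item[\rm(ii)] $n$ is a record of $f_B^t$ if and only if $U(n,j)=-t$ for some $j$;
\item[\rm(iii)] $J(n+1,t)-J(n,t)$ and $J(n,t)-J(n,t+1)$ belong to $\{0,1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $h_t(n)\in\{0,1\}$ by the right hand side of (i).
We first show by induction on $P$ that $h_t\in\Omega_Y$, that $h_0=f_B$, that (ii) describes the records of $h_t$, and that the first half of (iii) holds.
If $Y=\varnothing$, then $U(n,j)=j-n$, $J(n,t)=n-t$ and $h_t=0$, so all four claims are clear.

Let $P\ge1$. Use primes for the objects attached to $Y_1$ and $(B_2,\dots,B_P)$, and put $g:=h'_t$ and $b_j:=B_1(j+1)-B_1(j)$.
From~\eqref{eq:rec},
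\begin{equation}\label{eq:UU}
U(n,j)=U'\big(j,\,2j-n+2B_1(j)\big).
\end{equation}
Hence $U(n,j)+t\le0$ if and only if
\[
n\ge X(j):=2j+2B_1(j)-J'(j,t).
\]
By the induction hypothesis, $J'(j+1,t)-J'(j,t)$ is $1$ if $g(j)=g(j+1)$ and $0$ otherwise.
Accordingly $X(j+1)-X(j)$ is $2b_j+1$ or $2b_j+2$.
So $J(n,t)=j$ exactly on the nonempty interval $X(j)\le n<X(j+1)$, which gives the first half of (iii).

On this interval $h_t$ alternates, and its first letter is $h_t(X(j))=g(j)$. It therefore reads as follows:
\begin{equation}\label{eq:blocks}
\begin{array}{c|cccc}
(g(j),g(j+1))&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
h_t&0(10)^{b_j}&0(10)^{b_j}1&(10)^{b_j+1}&(10)^{b_j}1
\end{array}
\end{equation}
Each entry is the word inserted between $g(j)$ and $g(j+1)$, preceded by $g(j)$ if this is $0$ and followed by $g(j+1)$ if this is $1$.
Thus $h_t$ is the $10$-insertion of $g$, with each letter $g(j)=0$ placed at $X(j)$.
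In particular $h_t\in\Omega_Y$. For $t=0$ we have $X(0)=0$, so $h_0=f_B$.

The records of $h_t$ are the sites $X(j)$ for which $j$ is a record of $g$.
This happens when $U'(j,j')=-t$ for some $j'$, and then $j'=J'(j,t)$.
The equation $n=X(j)$ says that $2j-n+2B_1(j)=J'(j,t)$.
Hence~\eqref{eq:UU} gives (ii) for $h_t$, and the induction is complete.

By Lemma~\ref{lem:mono}, $J(n,t+1)=J(n,t)-1$ if $-t$ is a value of $U(n,\cdot)$, and $J(n,t+1)=J(n,t)$ otherwise.
This is the second half of (iii).
It also shows that $h_{t+1}(n)=h_t(n)$ exactly at the records of $h_t$.
Thus $h_{t+1}=Th_t$, and $h_t=f_B^t$ for all $t$.
\end{proof}

\begin{lemma}\label{lem:kac}
For every function $F$ on $\Omega_Y$,
\[
\frac1{|\Omega_Y|}\sum_{f\in\Omega_Y}F(f)=\frac{L-2M}{L}\;\E\sum_{0\le u<U(0,1)}F\big(f_B^{-u}\big).
\]
\end{lemma}

\begin{proof}
Every $f\in\Omega_Y$ is a translate of a state in $\Omega_Y^0$.
By Lemma~\ref{lem:mono} and Proposition~\ref{prop:key}(ii), site $0$ is therefore a record of $f^u$ for some $u\ge0$.
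Take the least such $u$ and write $f^u=f_B$.
Minimality means that none of $1,\dots,u$ is a value of $U(0,\cdot)$, that is, $u<U(0,1)$.
So $(B,u)\mapsto f_B^{-u}$ is a bijection from the pairs with $0\le u<U(0,1)$ onto $\Omega_Y$.
Finally, $|\cB_Y|/|\Omega_Y|=(L-2M)/L$ by translation invariance.
\end{proof}

For $\bm d,\bm\mu\in\Z^N$, let $w_i(\bm\mu\,|\,\bm d)$ be the proportion of $B_i\in\cB_i$ with $B_i(d_a)=\mu_a$ for all $a$.
It is a product of binomial coefficients. Put
\[
H(r,\nu):=\binom{r+\nu-1}{\nu}\quad(r\ge1,\ \nu\ge0),\qquad H(0,0):=1,
\]
and $H:=0$ otherwise. This counts the $r$-tuples of nonnegative integers with sum~$\nu$.
Let $r_a:=d_a-L_i\lfloor d_a/L_i\rfloor$ and $\nu_a:=\mu_a-k_i\lfloor d_a/L_i\rfloor$, and relabel the pairs $(r_a,\nu_a)$ so that $r_1\le\dots\le r_N$.
Set $(r_0,\nu_0):=(0,0)$ and $(r_{N+1},\nu_{N+1}):=(L_i,k_i)$.
Counting the increments of $B_i$ on each interval $[r_a,r_{a+1}]$ gives
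\begin{equation}\label{eq:w}
w_i(\bm\mu\,|\,\bm d)=\frac1{H(L_i,k_i)}\prod_{a=0}^NH(r_{a+1}-r_a,\ \nu_{a+1}-\nu_a).
\end{equation}
For given $\bm d$, at most $(k_i+1)^N$ of these weights are nonzero.

\begin{theorem}\label{thm:N}
Fix $\bm t\in\Z^N$. Define functions $\Phi_Y$ on $\Z^N\times\Z^N$ by
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_\varnothing(\bm n,\bm j)&:=\Big\lfloor\tfrac12\min_a(j_a-n_a+t_a)\Big\rfloor,\\
\Phi_Y(\bm n,\bm j)&:=\sum_{\bm\mu\in\Z^N}w_1(\bm\mu\,|\,\bm j)\,\Phi_{Y_1}(\bm j,\,2\bm j-\bm n+2\bm\mu).
\end{split}
\end{equation}
If $n_1=t_1=0$, then
\begin{equation}\label{eq:N}
G_Y(\bm n,\bm t)=\frac{L-2M}{L}\sum_{\bm j}\Delta_1\cdots\Delta_N\Phi_Y(\bm n,\bm j).
\end{equation}
Here $\Delta_a$ is the forward difference in $j_a$, and the sum runs over the $\bm j\in\Z^N$ with $|j_a|\le|n_a|+|t_a|$ and $j_a\equiv n_a+t_a\pmod 2$ for all $a$.
The solution of~\eqref{eq:Phi} is the finite sum
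\begin{equation}\label{eq:closed}
\Phi_Y(\bm n,\bm j)=\sum_{\bm\mu_1,\dots,\bm\mu_P\in\Z^N}
\Big\lfloor\tfrac12\min_a\Big(j_a-n_a+t_a+2\sum_{i=1}^P\mu_{i,a}\Big)\Big\rfloor\prod_{i=1}^Pw_i(\bm\mu_i\,|\,\bm d_i),
\end{equation}
where $\bm d_i=\bm n+i(\bm j-\bm n)+2\sum_{m<i}(i-m)\bm\mu_m$.
\end{theorem}

\begin{proof}
Put $y_a(j):=U(n_a,j)+t_a$. By~\eqref{eq:UU}, the independence of the $B_i$ and induction on $P$,
\[
\Phi_Y(\bm n,\bm j)=\E\Big\lfloor\tfrac12\min_ay_a(j_a)\Big\rfloor .
\]
Now run~\eqref{eq:rec} from the $N$ initial conditions $(n_a,j_a)$, and sum over the vectors $\bm\mu_i$ of values taken by $B_i$. This gives~\eqref{eq:closed}.

For~\eqref{eq:N}, apply Lemma~\ref{lem:kac} to $F(f)=\prod_af^{t_a}(n_a)$.
Given $B$ and $u$, put $j_a:=J(n_a,t_a-u)$. Equivalently,
\begin{equation}\label{eq:window}
y_a(j_a)\le u<y_a(j_a+1)\qquad(a=1,\dots,N).
\end{equation}
The condition $0\le u<U(0,1)$ means $j_1=0$.
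Under it, Proposition~\ref{prop:key}(iii) gives $|j_a|\le|n_a|+|t_a|$.
By Proposition~\ref{prop:key}(i), $F(f_B^{-u})=1$ if and only if every $j_a+n_a+t_a-u$ is odd.
For $a=1$ this says that $u$ is odd, and the remaining conditions become $j_a\equiv n_a+t_a$. Hence
\[
G_Y(\bm n,\bm t)=\frac{L-2M}{L}\sum_{\bm j}\E\,\sharp\{u\text{ odd}\mid\text{\eqref{eq:window} holds}\},
\]
with $\bm j$ as in the statement.

The indicator of~\eqref{eq:window} equals $\Delta_1\cdots\Delta_N$ applied to the indicator of $u<\min_ay_a(j_a)$.
For a large integer $R$, the number of odd $u$ with $-2R\le u<y$ is $\lfloor y/2\rfloor+R$.
The differences remove the constant $R$, and~\eqref{eq:N} follows.
\end{proof}

For fixed $N$, equations~\eqref{eq:Phi} and~\eqref{eq:N} evaluate $G_Y$ in a number of arithmetic operations polynomial in $L$ and $\max_a(|n_a|+|t_a|)$; see Appendix~\ref{app:cost}.
Appendix~\ref{app:Tl} extends the theorem to the whole commuting family of time evolutions.

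\section{Two point correlation functions}

We put $C_Y(n;t):=G_Y((0,n),(0,t))$ and $C_Y(d):=C_Y(d;0)$.
In this section only the weights~\eqref{eq:w} with $N=1$ occur. They satisfy
\[
w_i(\mu\,|\,d)=\frac{H(d,\mu)\,H(L_i-d,\,k_i-\mu)}{H(L_i,k_i)}\qquad(0\le d\le L_i)
\]
and $w_i(\mu+k_i\,|\,d+L_i)=w_i(\mu\,|\,d)$.

\subsection{Correlation function $C_Y(n;t)$}

\begin{lemma}\label{lem:mart}
Let $(d_i)$ be the solution of~\eqref{eq:rec}.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $U(n,j)-U(0,1)$ has the same distribution as $U(n,j-1)$.
\item[\rm(b)] For every $r\ge0$,
\[
(L-2M)\,\E\big[U(n,j)\,\big|\,B_1,\dots,B_r\big]=L_rd_{r+1}-L_{r+1}d_r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $d\in\Z$, the map $B_i\mapsto B_i(d+\cdot)-B_i(d)$ permutes $\cB_i$.
So $B_i(d+e)-B_i(d)$ has distribution $w_i(\cdot\,|\,e)$.
In particular all increments of $B_i$ have the same mean, and $\E B_i(d)=k_id/L_i$.

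(a) Let $(\tilde d_i)$ be the solution starting from $(0,1)$, and let $e_i:=d_i-\tilde d_i$. Then $(e_0,e_1)=(n,j-1)$ and
\[
e_{i+1}=2e_i-e_{i-1}+2\big(B_i(\tilde d_i+e_i)-B_i(\tilde d_i)\big).
\]
The maps $B_1,\dots,B_{i-1}$ determine $\tilde d_i$ and $e_0,\dots,e_i$. Given these maps, the bracket has distribution $w_i(\cdot\,|\,e_i)$.
Hence $(e_i)$ is distributed as the solution starting from $(n,j-1)$.

(b) Put $Z_i:=L_id_{i+1}-L_{i+1}d_i$, which is a function of $B_1,\dots,B_i$. By~\eqref{eq:L} and~\eqref{eq:rec},
\begin{equation}\label{eq:Z}
Z_i-Z_{i-1}=2\big(L_iB_i(d_i)-k_id_i\big).
\end{equation}
Given $B_1,\dots,B_{i-1}$, the right hand side has mean zero.
The claim follows because $Z_i=(L-2M)U(n,j)$ for $i\ge P$.
\end{proof}

\begin{theorem}\label{thm:time}
For $n,t\in\Z$, put
\[
A(j):=\sum_{\mu_1,\dots,\mu_P\in\Z}\Big|j-n+t+2\sum_{i=1}^P\mu_i\Big|\ \prod_{i=1}^Pw_i(\mu_i\,|\,d_i),
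\]
where $d_i=n+i(j-n)+2\sum_{m<i}(i-m)\mu_m$. Then
\begin{equation}\label{eq:time}
C_Y(n;t)=\frac ML-\frac{L-2M}{4L}\sum_{j+n+t\ \mathrm{odd}}\big(A(j+1)-2A(j)+A(j-1)\big),
\end{equation}
and the terms with $|j|>|n|+|t|$ vanish.
\end{theorem}

\begin{proof}
Let $y(j):=U(n,j)+t$ and $v:=U(0,1)$, so that $A(j)=\E|y(j)|$.
The integers $u$ with $0\le u<v$ and $J(n,t-u)=j$ are those in $[0,v)\cap[y(j),y(j+1))$. Their number is
\[
\tfrac12\big(|y(j+1)|-|y(j+1)-v|-|y(j)|+|y(j)-v|\big).
\]
By Lemma~\ref{lem:mart}(a), its mean is $\frac12(A(j+1)-2A(j)+A(j-1))$.
By Proposition~\ref{prop:key}(iii), it vanishes for $|j|>|n|+|t|$.

For such a $u$ and $f=f_B^{-u}$, Proposition~\ref{prop:key}(i) shows that $f(0)\ne f^t(n)$ if and only if $j+n+t$ is odd.
Lemma~\ref{lem:kac} now gives the average of $|f(0)-f^t(n)|$.
Since $2f(0)f^t(n)=f(0)+f^t(n)-|f(0)-f^t(n)|$, we obtain~\eqref{eq:time}.
\end{proof}

\subsection{Correlation function $C_Y(d)$}

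At equal times most of the summations in~\eqref{eq:time} can be carried out.
For $d\ge1$, let $\Lambda_d$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_{r+1}\ge1)$, with any $r\ge1$, whose parts all have the same parity and satisfy
\[
\lambda_1+\dots+\lambda_r<d\le\lambda_1+\dots+\lambda_{r+1}.
\]
This set is finite and does not depend on $Y$ or $L$.

\begin{theorem}\label{thm:d}
For every $d\ge1$,
\begin{equation}\label{eq:main}
\begin{split}
L\,C_Y(d)={}&M-\frac{1-(-1)^d}{4}L-\frac{(-1)^d}{2}\,d\,L_1\\
&+\sum_{\lambda\in\Lambda_d}(-1)^{\lambda_1-1}\,(L_{r+1}d_r-L_rd_{r+1})\prod_{i=1}^rw_i\Big(\frac{\lambda_i-\lambda_{i+1}}2\,\Big|\,d_i\Big),
\end{split}
\end{equation}
where $r+1$ is the number of parts of $\lambda$ and $d_i:=d-\lambda_1-\dots-\lambda_i$.
In particular, $C_Y(d)$ depends only on $L$, $M$ and $Q_1,\dots,Q_d$.
\end{theorem}

\begin{proof}
Take $n=d$, $t=0$ in Theorem~\ref{thm:time}, and put
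\[
V(j):=(L-2M)\,\E\max\big(-U(d,j),0\big).
\]
Lemma~\ref{lem:mart}(b) with $r=0$ gives $(L-2M)A(j)=2V(j)+Lj-L_1d$. Hence
\begin{equation}\label{eq:V}
L\,C_Y(d)=M-\frac12\sum_{j+d\ \mathrm{odd}}\big(V(j+1)-2V(j)+V(j-1)\big).
\end{equation}

For the solution of~\eqref{eq:rec} put $\lambda_i:=d_{i-1}-d_i$.
Then $\lambda_{i+1}=\lambda_i-2B_i(d_i)$, and $\lambda_i=-U(d,j)$ for $i>P$.
Since $B_i$ is nondecreasing and $B_i(0)=0$, we have two rules.
\begin{enumerate}\itemsep=0pt
\item[(A)] If $d_i>0$ and $\lambda_i\le0$, the same holds at all later indices, so $U(d,j)\ge0$.
\item[(B)] If $d_i\le0$ and $\lambda_i>0$, the same holds at all later indices, so $U(d,j)<0$.
\end{enumerate}
With $i=1$ they give $V(j)=0$ for $j\ge d$ and $V(j)=L_1d-Lj$ for $j\le0$.
Thus only $0\le j\le d-1$ contributes to the sum in~\eqref{eq:V}, and this sum equals
\[
2\sum_{j=1}^{d-1}(-1)^{d-j}V(j)+
\begin{cases}V(0)=L_1d&(d\text{ even}),\\ V(-1)-2V(0)=L-L_1d&(d\text{ odd}).\end{cases}
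\]
The last term, together with $M$, gives the first line of~\eqref{eq:main}.

It remains to compute $V(j)$ for $1\le j\le d-1$.
If $U(d,j)<0$, then $d_i\to-\infty$, so there is a least $r\ge1$ with $d_{r+1}\le0$.
As $d_1,\dots,d_r>0$, we have $\lambda_1\ge\dots\ge\lambda_{r+1}>0$, and these numbers have the same parity.
So the sequence $(\lambda_i)$ begins with an element of $\Lambda_d$ whose first part is $d-j$, and this element is unique.
Conversely, such a beginning forces $U(d,j)<0$ by rule~(B).

The event that the sequence begins with a given $\lambda\in\Lambda_d$, where $\lambda_1=d-j$, depends only on $B_1,\dots,B_r$.
Its probability is the product in~\eqref{eq:main}.
By Lemma~\ref{lem:mart}(b), the mean of $-(L-2M)U(d,j)$ on this event is $L_{r+1}d_r-L_rd_{r+1}$.
Summing over $\lambda$ and $j$ proves~\eqref{eq:main}.
The last assertion holds because $r\le d-1$.
\end{proof}

For example, $\Lambda_1$ is empty, and
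\begin{gather*}
\Lambda_2=\{(1,1)\},\qquad\Lambda_3=\{(2,2),(1,1,1)\},\\
\Lambda_4=\{(3,3),(3,1),(2,2),(1,1,1,1)\}.
\end{gather*}
Write $p_i(e):=w_i(0\,|\,e)$, which equals $\prod_{m=1}^e\frac{L_i-m}{L_i+k_i-m}$ for $1\le e<L_i$. Then
\begin{align*}
L\,C_Y(1)&=M-Q_1,\\
L\,C_Y(2)&=M-L_1+L_2\,p_1(1),\\
L\,C_Y(3)&=M-Q_1+L_1-(L_1+L_2)\,p_1(1)+L_3\,p_1(2)p_2(1),\\
L\,C_Y(4)&=M-2L_1+(2L_1+L_2)\,p_1(1)+L_2\,w_1(1\,|\,1)-2L_2\,p_1(2)\\
&\quad+L_4\,p_1(3)p_2(2)p_3(1).
\end{align*}

\begin{remark}
These formulae agree with all the values of $C_Y(2)$ and $C_Y(3)$ listed in~\cite[Appendix~A]{MT10}.
For instance, $L=14$ and the diagram with rows $(2,2,1,1)$ give $14\,C_Y(3)=8-\frac{40}7+\frac{20}{63}$, that is, $C_Y(3)=\frac{82}{441}$.

They differ in two respects from the formulae printed in~\cite{MT11}.
First, the denominator $L_1+k_1-2$ in $C_Y(2)$ there is a misprint for $L_1+k_1-1$.
This is seen from the rotations of $10100$, for which $C_Y(2)=\frac15$.
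Second, the formula for $C_Y(3)$ there contains the correlation of four consecutive sites on $\Omega_{Y_1}$.
It therefore takes different values on the diagrams with rows $(5,3,1,1,1)$ and $(4,4,1,1,1)$.
These have the same $M,Q_1,Q_2,Q_3$, so by Theorem~\ref{thm:d} that formula cannot hold for all $Y$.
\end{remark}

\subsection{Correlation function $C_Y(d)$ for $L\to\infty$}

Let $L\to\infty$ along a sequence of diagrams with $M/L\to\rho$ and $L_i/L\to\ell_i>0$ for each $i$.
Positivity is automatic if $\rho<1/2$.
By~\eqref{eq:L} the limits $q_i:=\lim k_i/(L_i+k_i)\in[0,1)$ exist.
Define rational functions $z_i$ of $x$ by
\[
z_0=1,\qquad z_1=x,\qquad z_{i-1}z_{i+1}=\frac{(1-q_i)z_i^2}{1-q_iz_i^2}\quad(i\ge1).
\]
By induction, $z_i$ has a zero of order exactly $i$ at $x=0$.

\begin{theorem}\label{thm:limit}
The limits $C(d):=\lim C_Y(d)$ exist, and as formal power series
\[
\sum_{d\ge1}C(d)x^d=\frac{\rho x}{1-x}-\frac{x}{2(1-x^2)}
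+\sum_{i\ge1}\frac{\ell_i\,z_i\,(1-z_{i-1}z_{i+1})}{(1+z_{i-1})(1+z_i)^2(1+z_{i+1})}.
\]
\end{theorem}

\begin{proof}
For fixed $e\ge1$ and $\mu\ge0$ we have $w_i(\mu\,|\,e)\to H(e,\mu)q_i^\mu(1-q_i)^e$.
This is the distribution of a sum of $e$ independent geometric variables, as in the measures of~\cite{FG}.
Since $\Lambda_d$ is finite, we may divide~\eqref{eq:main} by $L$ and pass to the limit.
The first line contributes
\begin{equation}\label{eq:first}
\frac{\rho x}{1-x}-\frac{x}{2(1-x^2)}+\frac{\ell_1z_1}{(1+z_0)(1+z_1)^2}
\end{equation}
to the generating function.

Fix $r\ge1$. The pairs $(d,\lambda)$ such that $\lambda\in\Lambda_d$ has $r+1$ parts are parametrized freely by
\[
\alpha=d_r\ge1,\qquad\beta=-d_{r+1}\ge0,\qquad\mu_1,\dots,\mu_r\ge0,
\]
through $d_{i-1}=2d_i-d_{i+1}+2\mu_i$. Moreover $\lambda_1\equiv\alpha+\beta\pmod2$.
For fixed $d_i\ge1$ and $d_{i+1}$, the binomial series gives
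\[
\sum_{\mu_i\ge0}H(d_i,\mu_i)\,q_i^{\mu_i}(1-q_i)^{d_i}\,z_i^{d_{i-1}}z_{i-1}^{-d_i}=z_{i+1}^{d_i}z_i^{-d_{i+1}}.
\]
Start from $x^d=z_1^{d_0}z_0^{-d_1}$ and sum over $\mu_1,\dots,\mu_r$ in this order. The contribution of $r$ becomes
\begin{multline*}
\sum_{\alpha\ge1,\ \beta\ge0}(-1)^{\alpha+\beta-1}(\ell_{r+1}\alpha+\ell_r\beta)\,z_{r+1}^\alpha z_r^\beta\\
=\frac{\ell_{r+1}z_{r+1}}{(1+z_r)(1+z_{r+1})^2}-\frac{\ell_rz_rz_{r+1}}{(1+z_r)^2(1+z_{r+1})}.
\end{multline*}
Add these terms for all $r\ge1$ to~\eqref{eq:first}. The total multiplier of $\ell_i$ is
\[
\frac{z_i}{(1+z_i)^2}\left(\frac1{1+z_{i-1}}-\frac{z_{i+1}}{1+z_{i+1}}\right),
\]
as claimed.
\end{proof}

\section{Concluding remarks}

We have reduced every correlation function on $\Omega_Y$ to the difference equation~\eqref{eq:rec}.
This gives a recursion for general $N$-point functions, as sought in~\cite{MT11}, and an explicit formula for $C_Y(d)$ at every distance.
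The recursion closes on $\Phi_Y$, which carries two positions for each point because~\eqref{eq:rec} is of second order.
We have not addressed the other question of~\cite{MT11}, on the relation to correlation functions of the quantum models at $q\ne0$.

\appendix

\section{Evaluation of the number of operations}\label{app:cost}

Let $D:=1+\max_a(|n_a|+|t_a|)$.
Equation~\eqref{eq:N} requires $\Phi_Y$ only at arguments with entries of absolute value at most $D$.
At depth $i$ of~\eqref{eq:Phi}, the arguments reached with nonzero weight consist of pairs $(d_i,d_{i+1})$ from solutions of~\eqref{eq:rec} with $|d_0|,|d_1|\le D$.

The function $L_iB_i(d)-k_id$ is $L_i$-periodic and bounded in absolute value by $L_ik_i$.
Since $\sum_ik_i<L/2$, equation~\eqref{eq:Z} gives $|Z_i|\le2LD+L^2$.
From $L_id_{i+1}=L_{i+1}d_i+Z_i$ and $1\le L_{i+1}\le L_i$ we get $|d_{i+1}|\le|d_i|+|Z_i|$.
Hence
\[
|d_i|\le D+L(2LD+L^2)\qquad(i\le P+1).
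\]
For fixed $N$, each of the $P<L$ levels thus involves polynomially many arguments.
Each value is a sum of at most $(k_i+1)^N$ terms with the weights~\eqref{eq:w}, so the total number of operations is polynomial.

\section{Derivation for the time evolutions $T_l$}\label{app:Tl}

We use the following facts from~\cite{KTT}.
For $l\ge1$ and a state $f$, there is a unique $L$-periodic \emph{load} $W:\Z\to\{0,\dots,l\}$ with
\[
W(n+1)=\begin{cases}\min(W(n)+1,\,l)&(f(n)=1),\\ \max(W(n)-1,\,0)&(f(n)=0).\end{cases}
\]
Call $n$ \emph{$l$-idle} if $W(n+1)=W(n)$.
The map $T_l$ exchanges $0$ and $1$ at all other sites.
The $T_l$ are commuting bijections of $\Omega_Y$, and $T_l=T$ for $l\ge P$.

Let $\tau=(\tau_1,\tau_2,\dots)$ be a finitely supported integer sequence with sum $t$, and put $T^\tau:=\prod_lT_l^{\tau_l}$.
Add $\tau_i$ to the right hand side of the equation for $d_{i+1}$ in~\eqref{eq:rec}, and let $U_\tau(n,j)$ be the eventual value of $d_{i+1}-d_i$.
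It is strictly increasing in $j$ by the proof of Lemma~\ref{lem:mono}.
Put $J_\tau(n):=\max\{j\mid U_\tau(n,j)\le0\}$.

\begin{proposition}\label{prop:Tl}
We have $(T^\tau f_B)(n)\equiv J_\tau(n)+n+t\pmod2$.
\end{proposition}

\begin{proof}
Let $h(n)\in\{0,1\}$ be given by the right hand side.
Let $J'$ and $g$ be the analogues of $J_\tau$ and $h$ for $Y_1$, $(B_2,\dots,B_P)$ and $(\tau_2,\tau_3,\dots)$.
The derivation of~\eqref{eq:blocks} applies unchanged with
\[
X(j)=2j+2B_1(j)+\tau_1-J'(j).
\]
We claim that raising $\tau_l$ by one lowers $J_\tau$ by one at the $l$-idle sites of $h$, and leaves it unchanged elsewhere.
Then $h$ is replaced by $T_lh$, and the proposition follows from the case $\tau=0$.

We use induction on $P$. For $Y=\varnothing$ we have $J_\tau(n)=n-t$ and all sites are idle.
Let $P\ge1$. If $l=1$, every $X(j)$ increases by one, so $J_\tau$ drops exactly at the sites $X(j)$.
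By~\eqref{eq:blocks} these are the sites with $h(n)=h(n-1)$, which are the $1$-idle ones.

If $l\ge2$, the induction hypothesis shows that $X(j)$ increases by one when $j$ is $(l-1)$-idle in $g$, and is unchanged otherwise.
So $J_\tau$ drops exactly at these $X(j)$.
Let $W'$ be the load of $g$ for capacity $l-1$, and set
\[
W(n+1):=W'(j+1)+h(n)\qquad\big(X(j)\le n<X(j+1)\big).
\]
This is $L$-periodic with values in $\{0,\dots,l\}$.
For $X(j)<n<X(j+1)$ we have $W(n+1)-W(n)=2h(n)-1$, because $h$ alternates.
For $n=X(j)$ we have $h(n)=g(j)$, $W(n)=W'(j)+g(j)$ and $W(n+1)=W'(j+1)+g(j)$.
Hence $W$ is the load of $h$, and its idle sites are the $X(j)$ with $j$ idle in $g$. This proves the claim.
\end{proof}

Now take sequences $\tau^{(1)}=0,\tau^{(2)},\dots,\tau^{(N)}$ with sums $t_a$, and sites $n_1=0,n_2,\dots,n_N$.
For $l>P$ we have $T_l=T$, and lowering $\tau_l$ by $u$ lowers $U_\tau$ by $u$.
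So the proof of Theorem~\ref{thm:N} applies with $y_a(j):=U_{\tau^{(a)}}(n_a,j)$.
The average of $\prod_a(T^{\tau^{(a)}}f)(n_a)$ over $\Omega_Y$ is therefore given by~\eqref{eq:N} and~\eqref{eq:closed}, with two changes.
The $a$th entry of $\bm d_i$ is increased by $\sum_{m<i}(i-m)\tau_m^{(a)}$, and the range of summation becomes $|j_a|\le|n_a|+\sum_l|\tau_l^{(a)}|$.

\end{document}
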